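# Exact Anisotropy Gap of Disordered Quantum Magnetic Chains at Large Finite Spin

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the excitation gap of the quantum Heisenberg chain with random-sign exchange and weak easy-axis single-ion anisotropy, without the independent boson approximation. When $S$ exceeds a fixed power of the ratio of exchange to anisotropy, we prove that every arrangement of signs has an ordered ground doublet and a gap of at least $(2S-1)\min_xD_x$. For the $\pm J$ model this bound is attained almost surely in the infinite chain, with no further corrections in $1/S$. The thermal energy is activated, and the ratio of the activation energy to the gap tends to one as $S\to\infty$. If the anisotropy distribution extends down to zero, the chain is gapless and not activated for every $S\ge1$.

## I. Introduction

Chains with randomly mixed ferromagnetic and antiferromagnetic bonds have been studied by transfer matrix [1] and real space renormalization methods [2]. Avgin and Huber [3] added a weak easy-axis term,

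$$H=-\sum_{x=2}^N J_x\,\vec S_{x-1}\cdot\vec S_x-\sum_{x=1}^N D_x(S^z_x)^2. \tag{1}$$

They counted the modes of the linearized equations numerically and found an anisotropy gap. Because of band tailing, they defined it by a threshold on the integrated density of states. They left open whether the interacting chain has activated thermodynamics. More recently, Fava, Jacobsen and Nahum [4] argued that the isotropic chain has spin glass order, and anticipated Ising order for easy-axis anisotropy.

The rigorous gap theorems known to us do not cover this problem. The large-$S$ results of Ref. 5 concern ferromagnets, whose ground states are explicit. Expansions about the Ising limit [6] require strong anisotropy. The recent Lee–Yang bounds [7] require a symmetry-breaking field and vanish with it.

Let $E_0\le E_1\le\dots$ be the levels of (1), and let $\mathcal E_N(T)=(\langle H\rangle_T-E_0)/N$ be the integrated specific heat per spin. The classical orientations are $z_1=1$, $z_x=z_{x-1}\,\mathrm{sign}J_x$. We prove two results.

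**A. Arbitrary signs.** *There is an absolute constant $p$ with the following property. Suppose that $\kappa\ge2$, $\kappa^{-1}\le|J_x|,D_x\le1$ and $S\ge\kappa^p$. Then for every $N$,*

$$E_1-E_0\le 8/N,\qquad E_2-E_0\ge\Delta\equiv(2S-1)\min_xD_x . \tag{2}$$

*The two lowest states can be chosen so that $z_xz_y\langle S^z_xS^z_y\rangle\ge S^2/2$ for all $x,y$, and on them $(\sum S^z_x)^2=S^2(\sum z_x)^2$. For $T\le1/2$, with $C_S$ depending only on $S$,*

$$\mathcal E_N(T)\le C_S\,e^{-(1-1/\kappa)\Delta/T}+N^{-1}\ln2 . \tag{3}$$

**B. Random chains.** *Let $S\ge1$. Let the $J_x\in[-1,1]$ and $D_x\in(0,1]$ be independent i.i.d. sequences, with $J_x>0$ having positive probability. Let $D_-$ be the lower edge of the distribution of $D_x$, and put $\Delta_-=(2S-1)D_-$. Almost surely, for each $D'>0$ in the support, the distance from $E_0+(2S-1)D'$ to the spectrum tends to zero as $N\to\infty$, and*

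$$\liminf_{T\to0}\,T\ln\liminf_{N\to\infty}\mathcal E_N(T)\ge-\Delta_- . \tag{4}$$

When both apply, the gap is known exactly:

$$\lim_{N\to\infty}(E_2-E_0)=(2S-1)D_-\quad\text{almost surely}. \tag{5}$$

The main difficulty is to show that interactions produce no level below $\Delta$, even by a small amount. We use energy-lowering jump operators, an idea from dissipative ground state preparation [8]. We combine them with a variant of the quantum Wasserstein norm [9] and a block argument of Dobrushin–Shlosman type (see Ref. 10 for Gibbs samplers). These tools let us close the exact equations of motion, to which we apply a maximum principle. Result B is a many-body form of Lifshitz's rare-region argument [11].

Section II contains the equations of motion and the local estimates. Results A and B are proved in Secs. III and IV, and their scope is discussed in Sec. V.

## II. Equations of motion and local estimates

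In Secs. II and III, $C$ denotes constants bounded by a fixed power of $\kappa$, independent of $S$, $N$ and the signs. Put

$$\ell=\lfloor S^{1/50}\rfloor,\qquad L=\ell^3,\qquad m=\Delta/S .$$

Only finitely many constants occur, so for large $p$ each is below any prescribed small power of $\ell$. All intervals are intersected with the chain.

We write $\mathrm{Re}\,Y=(Y+Y^\dagger)/2$. A *column* is a list $A=(A_k)$ of operators, with $A^\dagger YA=\sum A_k^\dagger YA_k$ and $\|A\|^2=\|A^\dagger A\|$. We convert bounds on matrix elements into operator bounds by the Schur test: a Hermitian matrix is bounded by the diagonal matrix of its absolute row sums.

### A. Bond variables and equations of motion

Set $(s^1_x,s^2_x,s^3_x)=(z_xS^x_x,S^y_x,z_xS^z_x)$ and $n_x=S-|s^3_x|$. Up to a constant, $H/S$ is the case $\lambda=1$ of $h=\sum d_x+\sum b_x$, where

$$d_x=\frac{D_x}{S}n_x(2S-n_x),$$
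$$b_x=\frac{|J_x|}{S}\Big[S(S+1)-s^3_{x-1}s^3_x-\lambda\big(s^1_{x-1}s^1_x+z_{x-1}z_x\,s^2_{x-1}s^2_x\big)\Big].$$

We allow any $\lambda\in[0,1]$. Let $U_x$ reverse $s^3_x$. Each term is even, that is, it commutes with $U=\prod U_x$.

Label the states of a spin by $n_x$ and a sign $\tau_x$, so that $s^3_x=\tau_x(S-n_x)$. For integer $S$, the state $s^3_x=0$ is the symmetric combination of the two signs. We add the antisymmetric combination as a fictitious vacancy on which $\vec s_x=0$. Vacancies are conserved, and we remove them in Sec. III C.

Fix a sector $U=\pm1$. It is a tensor product of sites with variables $n_x$ and $\mu_x=\tau_{x-1}\tau_x$, where $\mu_1\equiv1$. Supports and partial traces refer to this product. In particular, $b_x$ acts on $x-1,x,x+1$.

Define $v_x=|s^3_x-s^3_{x-1}|$, $v_1=0$, and $e_x=n_x+v_x\le3S$. Write $\bar n_x=n_{x-1}+n_x$. If $\mu_x=1$ then $v_x\le\bar n_x$, and if $\mu_x=-1$ then $v_x=2S-\bar n_x$. Completing the square gives $b_x\ge|J_x|v_x^2/2S$, and $(s^1)^2+(s^2)^2\le S(2n+1)$. Hence

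$$v_x\le b_x/|J_x|+\bar n_x,\qquad 0\le b_x\le C(1+e_{x-1}+e_x). \tag{6}$$

On a ferromagnetic bond, $b'_x=b_x-|J_x|$ is nonnegative and vanishes on the subspace $\bar n_x=0$, $\mu_x=1$. On the complement, $1\le\bar n_x+v_x/2S$. Thus (6) improves to

$$v_x\le2\kappa b'_x+4\bar n_x,\qquad 0\le b'_x\le C(e_{x-1}+e_x). \tag{7}$$

Let $a_x$ be the boson lowering operator for $n_x$, truncated to $n_x\le S$. Let $M$ be the matrix with

$$M_{xx}=(2-1/S)D_x+|J_x|+|J_{x+1}|,\qquad M_{x-1,x}=M_{x,x-1}=-\lambda|J_x|,$$

where missing bonds are omitted. Note that $M\ge m$. With $Z=\mathrm{diag}(z_x)$ and $a=(q+i\pi)/\sqrt2$, the spin wave Hamiltonian is $h_2=\frac12(qMq+\pi ZMZ\pi)$.

Apart from constants, corresponding terms of $h$ and $h_2$ differ by operators with matrix elements at most

$$C(1+e_{x-1}+e_x)^2/S. \tag{8}$$

For $e_{x-1}+e_x<S/2$ this follows by expanding the Holstein–Primakoff square roots. Otherwise it holds because both terms are $O(S)$. Each term has boundedly many elements per row and changes each $e_y$ by a bounded amount.

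Let $\psi_0,\psi_1$ be the two lowest eigenvectors in the sector, with energy difference $\omega\ge0$. Put $u_x=\langle\psi_0|a_x|\psi_1\rangle$ if $z_x=1$, and $u_x=\langle\psi_0|a^\dagger_x|\psi_1\rangle$ if $z_x=-1$. Define $\tilde u$ with $z$ replaced by $-z$. Let $r_x$ be $[a_x,h]$ minus its linear spin wave expression. Then, exactly,

$$[(M-\omega Z)u]_x=-\langle\psi_0|r^\#_x|\psi_1\rangle , \tag{9}$$

where $r_x^\#=r_x$ for $z_x=1$ and $r_x^\#=r_x^\dagger$ for $z_x=-1$. The equation for $\tilde u$ has $z\to-z$. Dropping the right side gives the linearized equations of Ref. 3, with $2S-1$ in place of $2S$ in the anisotropy term.

If the bonds at $x$ are ferromagnetic, the one-magnon equation is exact on locally aligned states. Therefore

$$r_x=(1-P_x)r_x, \tag{10}$$

where $P_x$ projects on $e_{x-1}=e_x=e_{x+1}=0$.

### B. Energy-lowering operators

We need a Lieb–Robinson bound [12] whose velocity is independent of $S$. Let $A$ be a column supported on an interval, and put $A(t)=e^{ith}Ae^{-ith}$. Let $A^r(t)$ be evolved with only the terms supported within distance $r$ of that interval. Then

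$$\|A(t)-A^r(t)\|\le CS\|A\|e^{C|t|-r}. \tag{11}$$

To prove this, write $A=A'+A''V$ in the original variables. Here $A',A''$ are local and even, with norms at most $\|A\|$, and $V$ flips all spins to the right of the interval. Treat the two parts separately.

For either part, consider $\partial Y=YA-A\theta(Y)$. Take $\theta(Y)=UYU$ when estimating to the right of $A''V$, and $\theta(Y)=Y$ otherwise. Then $\partial(YY')=Y\partial Y'+(\partial Y)\theta(Y')$, and $\partial s^i_y=0$ on the side in question.

The time derivative of $s^i_y$ is a quadratic expression in the spins at $y,y\pm1$, with coefficients $O(1/S)$. So $f_y=\max_i\|\partial s^i_y(t)\|$ grows at a rate at most $C(f_{y-1}+f_y+f_{y+1})$. By Gronwall's inequality, $f_y\le CS\|A\|e^{C|t|-d}$ at distance $d$, also for the truncated dynamics. On even operators $\partial$ is the commutator. Duhamel's formula, summed over the omitted terms, now gives (11).

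Fix a real Schwartz function $w_0$ with $\int w_0^2=1$, $w_0(0)\ne0$, and Fourier support compactly contained in $(-1,1)$. Put $w(t)=\gamma^{1/2}w_0(\gamma t)$, where $\gamma=1/C\le m/3\kappa$ is chosen below. The column

$$A_\nu=\int w(t)e^{-i\nu t}A(t)\,dt$$

changes the energy by an amount in $(\nu-\gamma,\nu+\gamma)$. For $\delta\ge\gamma$ define

$$\mathcal D_\delta(A)=-\mathrm{Re}\,A^\dagger[h,A]-\delta A^\dagger A,\qquad Q_\delta(A)=\int_{-\infty}^{-\delta}(-\nu-\delta)A_\nu^\dagger A_\nu\frac{d\nu}{2\pi}.$$

Then $Q_\delta\ge0$ and $Q_\delta\psi_0=0$. By Plancherel's theorem, the same integral over all $\nu$ equals $\int w^2\,\mathcal D_\delta(A)(t)\,dt$. This time average is therefore at most $Q_\delta(A)$.

Suppose now that an operator $O\ge0$ satisfies

$$\pm i[h,O]\le CO,\qquad O\le\eta+\sum\mathcal D_\delta(A), \tag{12}$$

with one or two terms in the sum. The first inequality gives $O(t)\ge e^{-C|t|}O$. Averaging the second then gives $O\le C(\eta+Q)$, where $Q=\sum Q_\delta(A)$. Consequently $F=(1+Q/\epsilon)^{-1}$ obeys

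$$F\psi_0=\psi_0,\qquad\|FOF\|\le C(\eta+\epsilon). \tag{13}$$

The operator $F$ is almost local. Let $r\ge\ell$, and suppose that $\|A\|$, $1/\epsilon$ and the length of the support are at most $r^{400}$. Replacing $A(t)$ by $A^r(t)$ gives an operator $F^r$ with

$$\|F-F^r\|\le r^{-200}. \tag{14}$$

Indeed, $Q_\delta$ pairs the Fourier transforms of $wA(t)$ and $(i\,d/dt-\delta)(wA(t))$ over a half line. Apply Plancherel's theorem and (11) to $A$ and $[h,A]$, splitting the time integral at $|t|=r/2C$. The error is a fixed power of $r$ times an arbitrarily high power of $C/r\le r^{-1/2}$. Finally, $\|F-F^r\|\le\|Q-Q^r\|/\epsilon$.

We next construct two operators that satisfy (12).

### C. Ferromagnetic stretches

For a column $B$, let $\mathcal L[B]X=\sum_k(B_kXB_k^\dagger-\frac12\{B_k^\dagger B_k,X\})$. If a channel $\mathcal R$ has Kraus operators $K_0=K_0^\dagger,K_1,\dots$, its *jump column* is $B=(1-K_0,K_1,\dots)$. Direct substitution gives

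$$\mathcal L[B]=\mathcal R-1,\qquad B^\dagger B=2(1-K_0),\qquad-\mathrm{Re}\,B^\dagger[h,B]=h-\mathcal R^\dagger h. \tag{15}$$

Let $\mathcal R_y$ reset all variables in $I_y=[y,y+\xi-1]$ to $n=0$, $\mu=1$. Only terms of $h$ that meet $I_y$ change. Using (6) before and after the reset,

$$h-\mathcal R_y^\dagger h\ge C_1^{-1}\sum_{I_y}e_x-C_1\sum_{\partial I_y}e_x-C_1\xi .$$

Here $\partial I_y$ consists of the sites within distance 2 of $y$ or $y+\xi-1$, and $C_1$ is independent of $\xi$. If the bonds involved are ferromagnetic, (7) removes the last term.

Given an interval $K$ and $R\ge\ell$, put $g_y=e^{-\mathrm{dist}(y,K)/\xi}$ for integers $y$ within distance $R$ of $K$, and $g_y=0$ beyond. Let $G=\sum g_xe_x$ and $\zeta=Se^{-R/\xi}$.

Each site lies in $\xi$ intervals $I_y$ but in at most ten sets $\partial I_y$. Away from the cutoff, the weights of these agree with $g_x$ within an absolute factor. For a sufficiently large constant $\xi$ we obtain

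$$\sum_yg_y(h-\mathcal R^\dagger_yh)\ge2G-C\zeta-C|K|. \tag{16}$$

Suppose all bonds within distance $2R$ of $K$ are ferromagnetic. Then the term $C|K|$ is absent. Let $A$ collect the jump columns of the $\mathcal R_y$, multiplied by $\sqrt{g_y}$. By (15), $A^\dagger A\le C(G+\zeta)$. Choosing $\gamma$ small therefore gives $\mathcal D_\gamma(A)\ge G-C\zeta$.

The off-diagonal elements of $b'_x$ are at most $C(e_{x-1}+e_x)$, so $\pm i[h,G]\le C(G+\zeta)$. Thus $O=G+\zeta$ satisfies (12). Taking $\epsilon=R^{-400}$, we obtain an operator $F$ with

$$F\psi_0=\psi_0,\qquad\|FGF\|\le CR^{-400}. \tag{17}$$

### D. Arbitrary signs

Let $W$ be an interval of at most $L$ sites, and let $\Lambda$ be its $\ell$-neighborhood. Take $K$ to be $\Lambda$ enlarged by two sites at each end, take $R=\ell$, and put $\mathcal N=L+G$. The off-diagonal elements of $b_x$ are at most $C(1+\bar n_x)$, so

$$\pm i[h,\mathcal N^5]\le C\mathcal N^5,\qquad\pm[\mathcal N^2,[h,\mathcal N^2]]\le C\mathcal N^3 .$$

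For the Kraus column $K_y$ of $\mathcal R_y$ and any Hermitian $f$,

$$\mathcal D_\delta(K_yf)=f(h-\mathcal R_y^\dagger h)f-\tfrac12[f,[h,f]]-\delta f^2.$$

Let $A^{\rm I}=(\sqrt{2g_y/S}\,K_y\mathcal N^2)_y$. Then (16) gives

$$\mathcal D_3(A^{\rm I})\ge\frac2S(2\mathcal N^5-CL\mathcal N^4)\ge\frac2S\mathcal N^5-\frac{CL^5}S. \tag{18}$$

This controls large deviations of the spins. For small deviations, restrict $M$ and $M'=ZMZ$ to $\Lambda$ and define

$$\Omega=(M'^{1/2}MM'^{1/2})^{1/2}\ge m,\qquad\alpha=\frac{\Omega^{1/2}M'^{-1/2}q+i\,\Omega^{-1/2}M'^{1/2}\pi}{\sqrt2}.$$

In Fock space the $\alpha_x$ are canonical bosons, and the restricted $h_2$ equals $\sum\Omega_{xy}\alpha^\dagger_x\alpha_y$ plus a constant. The positive matrices here have spectra in $[1/C,C]$. The Combes–Thomas resolvent estimate [13] and Cauchy's formula therefore bound all their entries by $Ce^{-|x-y|/C}$.

Now use the truncated operators. Put $g'_x=e^{-\mathrm{dist}(x,W)/\xi'}$ and $O_2=\sum_\Lambda g'_x\alpha_x^\dagger\alpha_x$. For a large constant $\xi'$, conjugation by $\sqrt{g'}$ changes $\Omega$ by at most $\gamma$ in norm. Hence $\mathrm{Re}(g'\Omega)\ge(m-\gamma)g'$ as matrices.

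In $\sum g'_x\alpha_x^\dagger[h,\alpha_x]$ we may replace $[h,\alpha]$ by $-\Omega\alpha$. The Hermitian and anti-Hermitian parts of the error are bounded by $CL\mathcal N^3/S\le\mathcal N^5/S$, for three reasons:

- The nonlinear terms obey (8).
- Truncation matters only where some $n_y$ is near $S$, and there $1\le C\mathcal N/S$.
- Bonds leaving $\Lambda$ carry a weight $Ce^{-\ell/C}\le1/S$.

With $A^{\rm II}=(\sqrt{g'_x/\gamma}\,\alpha_x)_x$, it follows that

$$\mathcal D_{m-2\gamma}(A^{\rm II})\ge O_2-\mathcal N^5/S,\qquad\pm i[h,O_2]\le CO_2+\mathcal N^5/S .$$

Together with (18), this shows that $O=O_2+\mathcal N^5/S$ satisfies (12) with $\eta=CL^5/S$. Thus

$$Q_W=Q_3(A^{\rm I})+Q_{m-2\gamma}(A^{\rm II}),\qquad F_W=(1+SQ_W)^{-1}$$

obey

$$F_W\psi_0=\psi_0,\qquad\|F_WOF_W\|\le CL^5/S. \tag{19}$$

## III. The gap and the thermodynamic functions

### A. A bound uniform in the chain length

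For traceless $X$ define the norm

$$\|X\|_*=\min\Big\{\max_x\|X_x\|_1:\ X=\sum_xX_x,\ \mathrm{tr}_xX_x=0\Big\}.$$

If $A$ acts on $k$ sites, then $|\mathrm{tr}\,XA|\le k\|A\|\|X\|_*$.

Let $\Pi_I$ replace the sites of $I$ by the maximally mixed state. By telescoping, $Y-\Pi_IY$ is a sum of one admissible piece per site of $I$, each of trace norm at most $2\|Y\|_1$. If $\mathrm{tr}_IY=0$, this decomposes $Y$ itself.

Take the windows $W_j=[j,j+L-1]$, $2-L\le j\le N$, so that every site lies in $L$ of them. Write $F_j=F_{W_j}$. We shall prove that

$$\|X\|_*\le C\max_j\big(\|(1-F_j)X\|_1+\|X(1-F_j)\|_1\big). \tag{20}$$

*Block channel.* For each window, define a channel $\mathcal B$ on $\Lambda$ in three steps:

1. Embed the $n_x$ in Fock space by the inclusion $\iota$.
2. For $x\in W$, reset the mode $\alpha_x$ to its vacuum and $\mu_x$ to 1.
3. At each site, test whether $n_x>S$, and if so reset it to zero.

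One Kraus operator is $K_0=\iota^\dagger P\iota$, where $P$ projects on the values set in step 2. We have $1-P\le\sum_W[\alpha_x^\dagger\alpha_x+(1-\mu_x)/2]$. Therefore $1-K_0\le O_2+CL\mathcal N^2/S\le O$. By (15) and (19), the jump column $B_j$ of $\mathcal B_j$ satisfies

$$\|B_jF_j\|\le CL^{5/2}S^{-1/2}. \tag{21}$$

For $x\in\Lambda$, let $I_x=\Lambda\cap[x-\ell,x+\ell]$ if $\mathrm{dist}(x,\Lambda\setminus W)\le\ell$, and let $I_x$ be empty otherwise. We claim that

$$\mathrm{tr}_xX=0\quad\Longrightarrow\quad\|\mathrm{tr}_{I_x}\mathcal BX\|_1\le\|X\|_1/S. \tag{22}$$

Take an observable of norm one that acts trivially on $I_x$. Its pullback $A$ through step 3 also acts trivially there. Realize the reset of the modes as a swap $\mathcal U$ with ancillary vacuum modes, and let $Y$ be the pullback of $A$ through step 2.

The operator $\mathcal Ua_x\mathcal U^\dagger$ is linear in the ancillas and in the $\alpha_y,\alpha_y^\dagger$ with $y\in\Lambda\setminus W$. Its coefficients on system sites outside $I_x$ therefore sum in absolute value to at most $Ce^{-\ell/C}$. The rest commutes with $A$. Since $a_y\iota$ and $a_y^\dagger\iota$ have norm at most $\sqrt{S+1}$,

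$$\|\iota^\dagger[a_x,Y]\iota\|\le C\sqrt S\,e^{-\ell/C}.$$

In the basis of $n_x$, the blocks of this commutator are $\sqrt{i+1}\,Y_{i+1,k}-\sqrt k\,Y_{i,k-1}$. Induction gives $\|Y_{ik}-\delta_{ik}Y_{00}\|\le CS^{3/2}e^{-\ell/C}$ for $k\le i\le S$. The same argument for $Y^\dagger$ covers $k>i$.

Thus $\iota^\dagger Y\iota$ is within $1/S$ of an operator trivial on $n_x$. It is exactly trivial on $\mu_x$, because $x\in W$ or $x\in I_x$. This proves (22) by duality.

*Contraction.* Put $\tilde B_j=B_j(1-F_j)$ and $\mathcal L=\sum_j\mathcal L[\tilde B_j]$. Define $B_j^0=B_j$ and $B_j^k=B_j(1-F_j^{kL})$ for $k\ge1$. These columns act on nested intervals $I_{jk}$ of length $O((k+1)L)$, with $I_{j0}=\Lambda_j$. By (14) and (21), the maps $\mathcal L[B_j^k]-\mathcal L[B_j^{k-1}]$ have induced trace norm at most $CL^{5/2}S^{-1/2}k^{-4}$. Their outputs have zero partial trace on $I_{jk}$.

Let $X=\sum X_x$ with $\mathrm{tr}_xX_x=0$ and $\|X_x\|_1\le1$. For small $t>0$, split $(1+t\mathcal L)X_x$ into three parts.

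(i) For each $j$ with $x\notin\Lambda_j$, keep the last $B_j^k$ whose interval misses $x$. These columns form a Lindblad generator $\mathcal L_x$ that does not act on $x$. Let $N_x\ge L$ count the other windows. Then $(1-tN_x+t\mathcal L_x)X_x$ is an admissible piece at $x$, with trace norm at most $1-tL+O(t^2)$.

(ii) For $x\in\Lambda_j$ there is a term $tY$, where $Y=\mathcal B_jX_x$. Distribute $Y-\Pi_{I_x}Y$ over $I_x$, and $\Pi_{I_x}Y$ over $\Lambda_j$. A given site belongs to $I_x$ for $O(\ell^2)$ pairs $(j,x)$. By (22), it receives a total trace norm of at most $Ct(\ell^2+L^2/S)$.

(iii) The remaining differences have $x\in I_{jk}$, and we distribute each over $I_{jk}$. A given site receives at most $Ct\sum_k(kL)^2L^{5/2}S^{-1/2}k^{-4}\le t$.

Since $L=\ell^3$, we find $\|X+t\mathcal LX\|_*\le(1-tL/2+O(t^2))\|X\|_*$. The triangle inequality then gives $\|X\|_*\le(2/L)\|\mathcal LX\|_*$.

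Finally, write

$$2\mathcal L[\tilde B]X=\sum_i\big([\tilde B_iX,\tilde B_i^\dagger]+[\tilde B_i,X\tilde B_i^\dagger]\big),$$

where $i$ labels the components. In each commutator, expand the entry not containing $X$ as $B^0+\sum_k(B^k-B^{k-1})$ or its adjoint. Each resulting term has zero partial trace on the corresponding $I_{jk}$. Distributing these terms bounds $\|\mathcal LX\|_*$ by $CL$ times the maximum in (20). This proves (20).

### B. The gap

Suppose that $\omega<m$, and take $X=|\psi_1\rangle\langle\psi_0|$. Put $u_*=\max_x(|u_x|,|\tilde u_x|)$.

The operators $A^{\rm I}_\nu$ in $Q_W$ lower the energy by more than $2>\omega$, so they annihilate $\psi_1$. The operators $A^{\rm II}_\nu$ can send $\psi_1$ only to $\psi_0$. Their amplitudes are linear in $u$ and $\tilde u$, so $\langle\psi_1|Q_W|\psi_1\rangle\le CLu_*^2$. Since $(1-F_W)^2\le SQ_W$, Eq. (20) gives

$$\|X\|_*\le C\sqrt{SL}\;u_*. \tag{23}$$

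Thus the one-magnon amplitudes control all local matrix elements. We now use (9) to obtain a bound in the opposite direction.

By (8), $r_xr_x^\dagger$ and $r_x^\dagger r_x$ are at most $C\mathcal N^5/S^2$ for a window containing $x$. Hence (19) gives $\|F_Wr_x^\#\|\le CL^{5/2}/S$. Insert $F_W$ next to $\psi_0$ and expand it in local pieces by (14). This yields

$$|\langle\psi_0|r^\#_x|\psi_1\rangle|=|\mathrm{tr}\,XF_Wr_x^\#|\le CL^{7/2}S^{-1}\|X\|_* .$$

Let $t_x$ be the distance from $x$ to the nearest site with $z=-1$. If $t_x>4\ell$, use instead the operator $F$ of (17), with $K=[x-1,x+1]$ and $R=\lfloor t_x/4\rfloor$. Since $1-P_x\le G$ and $\|r_x\|\le S^2$, Eq. (10) gives $\|Fr_x\|\le CS^2R^{-200}$. The matrix element is then at most $CS^2R^{-199}\|X\|_*$, and $S\le R^{51}$. In both cases,

$$|\langle\psi_0|r^\#_x|\psi_1\rangle|\le\frac{\vartheta}{(1+t_x)^3},\qquad\vartheta=CL^{9/2}S^{-1}\|X\|_*. \tag{24}$$

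If no site has $z=-1$, we may let $R\to\infty$. Then $(M-\omega)u=0$, so $u=0$.

Otherwise put $j_x=|J_{x+1}|(|u_x|-|u_{x+1}|)$, with $j_0=j_N=0$. Since $\omega<m$, Eqs. (9) and (24) imply

$$j_x-j_{x-1}+\frac{1-z_x}{2\kappa}|u_x|\le\frac{\vartheta}{(1+t_x)^3}. \tag{25}$$

Let $|u|$ be largest at $x_0$, and let $y$ be the nearest site with $z_y=-1$. By reflection we may assume $y\ge x_0$. As $j_{x_0-1}\le0$, summing (25) gives $j_x\le C\vartheta(y-x)^{-2}$ for $x_0\le x<y$. Summing again gives $|u_y|\ge|u_{x_0}|-C\vartheta$.

It follows that $j_y-j_{y-1}\ge-C\vartheta$, and (25) at $y$ then gives $|u_y|\le C\vartheta$. Hence $\max|u|\le C\vartheta$. The same argument with $z\to-z$ applies to $\tilde u$. Substituting in (23),

$$\|X\|_*\le CL^5S^{-1/2}\|X\|_*\le CS^{-1/5}\|X\|_* .$$

This forces $X=0$, a contradiction. Each sector therefore has a unique ground state and a gap of at least $Sm=\Delta$ in the units of $H$.

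### C. The ground doublet

Call the two sector ground states $\psi_\pm$. By (19), $\langle e_x^2\rangle\le CL^2$ in each. Vacancies are conserved, so a nondegenerate state has a definite vacancy number at each site. A vacancy would give $e_x\ge S$, so there are none. Both states are physical, which proves the second inequality in (2).

Choose $\psi_\pm$ real. The vector $\phi_y=s^3_y\psi_+/S$ lies in the opposite sector, and $1\ge\|\phi_y\|^2\ge1-CL/S$. Its energy relative to $\psi_+$ is $\langle[s^3_y,[h,s^3_y]]\rangle/2S^2\le C/S$. The same holds with the sectors exchanged, so the two ground energies of $h$ differ by at most $C/S$.

The gap now gives $\langle\psi_-|\phi_y\rangle^2\ge1-CL/S$. These overlaps all have the same sign, since $\|\phi_y-\phi_{y-1}\|\le CL/S$. Hence $\langle\phi_x|\phi_y\rangle\ge1/2$ for all $x,y$, which is the stated order.

Following Ref. 14, use $\sum\phi_y$ as a trial state. Its squared norm is at least $N^2/2$, and the double commutator bounds its excess energy by $2N(S+1)/S^2$. Applying this in both sectors gives $E_1-E_0\le8/N$.

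Finally, $(\sum S_x^z)^2$ commutes with $h$ and $U$ for all $\lambda$. Its value on $\psi_\pm$ is discrete and continuous in $\lambda$. It therefore equals its value at $\lambda=0$, namely $S^2(\sum z_x)^2$.

### D. Thermal energy

Let $\rho$ be the Gibbs state of one sector, vacancies included, and put $\beta=S/T\ge1$. Shifting the time contour gives

$$e^{\beta h}A_\nu e^{-\beta h}=e^{\beta\nu}\int w(t+i\beta)e^{-i\nu t}A(t)\,dt.$$

Each component of $A^{\rm I}$ and $A^{\rm II}$ thus satisfies $\|A_\nu\rho\|_1\le C_Se^{\beta(\nu+\gamma)}$. The number of components is bounded in terms of $S$. Hence

$$\|(1-F_j)\rho\|_1\le S\|Q_{W_j}\rho\|_1\le C_Se^{-\beta(m-3\gamma)}\le C_Se^{-(1-1/\kappa)\Delta/T}.$$

Apply (20) to $\rho-|\psi_0\rangle\langle\psi_0|$ and sum over the terms of $H$. The thermal energy of the sector is at most $C_SNe^{-(1-1/\kappa)\Delta/T}$.

Now integrate in $1/T$ and add the two sectors. Discarding vacancies can only reduce the partition function, so for the physical chain

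$$0\le\ln\mathrm{tr}\,e^{-(H-E_0)/T}\le\ln2+C_SNe^{-(1-1/\kappa)\Delta/T}.$$

By convexity, $\langle H\rangle_T-E_0$ is at most this logarithm evaluated at inverse temperature $1/T-1$. This proves (3) and completes result A.

## IV. ±J model

We now prove result B, which includes the $\pm J$ model with a fraction $c<1$ of antiferromagnetic bonds. We use the original spins, and $S\ge1$ is arbitrary.

Fix $D'>0$ in the support, put $\Delta'=(2S-1)D'$, and take $0<\varepsilon<\Delta'/2$. Choose $J_0>0$ such that $J_x\ge J_0$ has positive probability. Divide the chain into blocks of $R$ sites. Call a block *good* if $J_x\ge J_0$ and $|D_x-D'|\le\eta$ throughout, where $0<\eta\le D'/2$. Almost surely, a positive fraction of the blocks are good.

On a subinterval of $r+2$ sites in a good block, let $P$ project on the two states fully aligned along $\pm z$. Put $A=(2/Sr)^{1/2}\sum_yS^x_y$, summed over the $r$ interior sites. The exact one-magnon equation gives

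$$PA^2P=P,\qquad\|([H,A]-\Delta'A)P\|\le2S(\eta+r^{-1/2}).$$

Choose $r$ and $\eta$ so that the last bound is at most $\varepsilon/8$.

For $S\ge1$, the Hamiltonian of the subinterval exceeds its minimum by at least $c_1(1-P)$, where $c_1>0$ depends only on $S,r,J_0,D'$. Compare the Gibbs state with the state obtained by setting all spins in the block up. By the variational principle for the free energy, the block's internal energy exceeds its minimum by at most

$$4S(S+1)+TR\ln(2S+1).$$

For $R$ large and $T\le1/R$, each good block therefore contains a subinterval on which $\langle1-P\rangle$ is as small as we wish. This holds uniformly in $N$ and includes $T=0$.

Consider the spectral measure of the energy transferred by the corresponding operator $A$. Its mass is at least $3/4$, and its second moment about $\Delta'$ is at most $\varepsilon^2/16$. It thus has mass at least $1/2$ within $\varepsilon/2$ of $\Delta'$. At $T=0$ this gives a level within $\varepsilon/2$ of $E_0+\Delta'$. Countably many choices of $D'$ and $\varepsilon$ prove the first assertion.

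For the $i$th good block, define $B_i^\dagger$ by smoothly filtering the energy transfer of $A$. The filter equals one within $\varepsilon/2$ of $\Delta'$ and zero beyond $\varepsilon$. Then $\langle B_iB_i^\dagger\rangle\ge1/2$, and detailed balance gives

$$\langle B_i^\dagger B_i\rangle\ge\tfrac12e^{-(\Delta'+\varepsilon)/T}. \tag{26}$$

By the Lieb–Robinson bound, $\sum_k\|[B_i,B_k^\dagger]\|\le\Gamma$, with $\Gamma$ independent of $i$, $N$ and $T$.

We convert (26) into an energy bound by an argument of Buchholz [15]. Let $Y=\sum B_i^\dagger B_i$, and let $y(E)$ be its largest expectation on the spectral subspace $H-E_0\le E$. For a unit vector $\phi$ in that subspace, commuting $B_i$ through $B_k^\dagger$ gives

$$\langle Y\rangle^2\le\|Y\phi\|^2\le\sum_{i,k}\|B_kB_i\phi\|^2+\Gamma\langle Y\rangle\le\big[y(E-\Delta'/2)+\Gamma\big]\langle Y\rangle .$$

Since $y(E)=0$ for $E<\Delta'/2$, induction gives $y(E)\le2\Gamma E/\Delta'$. Applying this to each eigenstate yields

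$$N\mathcal E_N(T)\ge\frac{\Delta'}{2\Gamma}\langle Y\rangle_T .$$

Equation (26) and the positive density of good blocks now give (4), on letting $\varepsilon\to0$ and $D'\to D_-$.

## V. Discussion

For $S\ge\kappa^p$, the gap of the interacting $\pm J$ chain is $(2S-1)D_-$ at every concentration $c<1$. It is linear in the anisotropy and independent of $c$. The concentration-dependent $D^{3/4}$ scale found in Ref. 3 marks where the magnon density of states becomes appreciable; it is not the edge of the spectrum.

For $D=0.005J$ and large $S$, the true gap is close to $0.010JS$, compared with the operational value $0.017JS$ at $c=1/2$. For $D_x$ uniform between $0$ and $0.01J$, result B shows that the infinite chain is gapless for every $S\ge1$. Its specific heat is then not $O(e^{-a/T})$ for any $a>0$.

When $D_->0$ and $S$ is large enough, we may take $\kappa=S^{1/p}$. Equations (3) and (4) then place every limit point of $-T\ln\mathcal E_N(T)$, as $N\to\infty$ and then $T\to0$, between $(1-S^{-1/p})\Delta_-$ and $\Delta_-$. This establishes the activated behavior proposed in Ref. 3 for the integrated specific heat. We have not proved that the activation energy equals $\Delta_-$ at fixed $S$.

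The susceptibility $\chi_N=\langle(\sum S^z_x)^2\rangle/NT$ behaves differently. By result A, $T\chi_N\to S^2(\sum z_x)^2/N$ as $T\to0$. The disorder average of $z_xz_y$ is $(1-2c)^{|x-y|}$, so for $0<c<1$,

$$\lim_{N\to\infty}\lim_{T\to0}T\,\overline{\chi_N}=S^2\,\frac{1-c}{c}.$$

This Curie term comes from the doublet and is absent from an expansion about a single ordered state. We have not treated the opposite order of limits.

The exponent $p$ supplied by the proof is large, so result A does not reach the spins of real ions. Some restriction on $S$ is expected, because the spin-1 antiferromagnet is believed to pass through a gapless Haldane–Néel transition as $D$ increases. The smallest $S$ for which (5) holds at a given $D/J$ remains to be found.
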